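\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Symplectic Lipschitz types of projective varieties]{Projective varieties of bounded degree have finitely many symplectic Lipschitz types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the complex algebraic subsets of $\P^n$ given by equations of bounded degree fall into finitely many classes under bi-Lipschitz Hamiltonian homeomorphisms, and that each class contains a set defined over a number field. No assumption is made on the singularities. The main step is to write any Lipschitz vector field as the sum of a Lipschitz Hamiltonian field and a field tangent to a given analytic set.

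We also obtain a bi-Lipschitz form of Moser's stability theorem relative to an arbitrary analytic subset of a compact K\"ahler manifold.
\end{abstract}

\maketitle

\section{Introduction}

A smooth family of nonsingular subvarieties of $\P^n=\P^n(\C)$ is trivial for symplectic geometry. Indeed, by Moser's method any two of its members are related by a Hamiltonian isotopy of the Fubini--Study form, see \cite{Mos,Au}.

This fails in the presence of singularities. The angle between two lines of $\P^2$ is already invariant under symplectic diffeomorphisms, and many finer local invariants are known \cite{Ar,DJZ}. Accordingly, the theory of singular symplectic subvarieties that Gromov asked for in \cite{Gr} has been developed, for normal crossings, up to deformation rather than up to isomorphism \cite{FMZ}.

If one forgets the symplectic form, moduli such as the cross-ratio of four concurrent lines disappear in the Lipschitz category. This is Mostowski's answer \cite{Mo} to a question of Siebenmann and Sullivan \cite{SS}. One may ask whether symplectic moduli disappear as well. There is reason for doubt, since many symplectic invariants are preserved even by uniform limits of symplectic diffeomorphisms, see e.g.\ \cite{HLS}. As far as we know the question was open even for plane curves. We answer it for all projective varieties.

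Call \emph{Lipschitz Hamiltonian isotopy} the flow of a Hamiltonian $H_s$, $s\in[0,1]$, that is measurable in $s$ and uniformly bounded in the $C^{1,1}$ norm. The time-one maps of such isotopies are the \emph{Lipschitz Hamiltonian homeomorphisms}. They form a group and they are bi-Lipschitz. By smoothing $H_s$ one sees that they are uniform limits of Hamiltonian diffeomorphisms.

\begin{thm}\label{main}
For all $n$ and $d$ there are finitely many algebraic sets $W_1,\ldots,W_m\subset\P^n$, defined over $\overline\Q$, with the following property. If $V\subset\P^n$ is given by equations of degree at most $d$, then there is a homeomorphism $h:\P^n\to\P^n$ such that:
\begin{enumerate}
\item[(i)] $h(V)$ is one of the $W_i$,
\item[(ii)] $h$ is a Lipschitz Hamiltonian homeomorphism,
\item[(iii)] $h$ restricts to a $C^\infty$ symplectic diffeomorphism $\P^n\setminus V\to\P^n\setminus h(V)$.
\end{enumerate}
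\end{thm}

\begin{rem}
Theorem \ref{main2} below says more: a real analytic path of algebraic sets that is trivialized by some Lipschitz vector field is trivialized by a Hamiltonian one. The Lipschitz regularity cannot be improved to $C^1$, see Remark \ref{sharp}.
\end{rem}

The same method applies when the set is fixed and the form varies.

\begin{thm}\label{moser}
Let $V$ be a closed analytic subset of a compact complex manifold $M$, and let $\omega_0,\omega_1$ be cohomologous K\"ahler forms. Then there is a bi-Lipschitz homeomorphism $h$ of $M$ with $h(V)=V$ that restricts to a diffeomorphism of $M\setminus V$ satisfying $h^*\omega_1=\omega_0$.
\end{thm}

Both theorems come from a linear statement: every Lipschitz vector field is Hamiltonian modulo the fields tangent to $V$. For nonsingular $V$ one takes a Hamiltonian that vanishes on $V$ and has the required normal derivative. When several sheets of $V$ come close to each other this choice has unbounded second derivatives, and the Hamiltonian must take different values on different sheets. We construct it by induction on the number of sheets that are seen at a given scale.

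We first recall the facts on Lipschitz stratifications that we need. The linear statement is proved in Section \ref{sec:dec} and made uniform in families in Section \ref{sec:unif}. In Section \ref{sec:int} we integrate the resulting vector fields. The theorems are proved in the last section.

\subsection{Triviality without the symplectic form}
The finiteness of Lipschitz types follows from the existence of Lipschitz stratifications. This is due to Mostowski \cite{Mo} in the complex case, and to Parusi\'nski \cite{Pa} and Nguyen and Valette \cite{NV} in the real case. We use both cases. Complex strata are needed because they are symplectic, and the real theorem provides a partition of the space of equations.

Parusi\'nski and Rond \cite{PR} showed that every variety is ambient homeomorphic to one defined over $\overline\Q$. We pass to algebraic coefficients by the argument described in \cite[\S1.1]{PR}: the pieces of a trivializing partition defined over $\Q$ contain dense sets of algebraic points.

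\subsection*{Notation}
The manifold $M$ is smoothly embedded in some $\R^K$, and distances are Euclidean. For $\P^n$ we use the embedding by Hermitian projectors, which is semialgebraic over $\Q$. For a vector field $v$ we set $\|v\|=\sup|v|+\Lip(v)$, and for a function $\|H\|_{1,1}=\sup|H|+\|\nabla H\|$. The field $X_H$ is defined by $\iota_{X_H}\omega=dH$. We write $\R_{alg}=\overline\Q\cap\R$.

Let $V\subset M$ be closed and $y\in V$. We say that $w\in T_yM$ is \emph{tangent to $V$} if $\langle w,x-y\rangle=0$ for every $x\in M$ with $|x-y|=\dist(x,V)$. This condition, which comes from \cite{Bo}, is linear in $w$. It holds if $w$ is tangent at $y$ to a submanifold contained in $V$.

\section{Lipschitz stratifications}

By a stratification of $X$ we mean a filtration $X=X^N\supset\cdots\supset X^0\supset X^{-1}=\emptyset$ by closed subsets such that each stratum $X^j\setminus X^{j-1}$ is empty or a manifold of pure dimension $j$. In the complex case dimensions are complex. Let $P_p$ be the orthogonal projection onto the tangent space at $p$ of the stratum containing $p$. Set $d_j(p)=\min(1,\dist(p,X^j))$, with $d_j=1$ if $X^j=\emptyset$.

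\begin{thm}[\cite{Mo}, \cite{Pa}, \cite{NV}]\label{strat}
Let $X$ be a small representative of a complex analytic germ in $(\C^N,0)$, resp.\ a compact semialgebraic subset of $\R^N$. Then $X$ has a Lipschitz stratification by complex analytic, resp.\ semialgebraic, sets $X^j$. It satisfies:
\begin{enumerate}
\item[(L1)] $|P_p-P_q|\le C|p-q|/d_{j-1}(p)$ for $p,q\in X^j\setminus X^{j-1}$,
\item[(L2)] every Lipschitz vector field on $X^j$ tangent to the strata extends to a Lipschitz vector field on $X$ tangent to the strata.
\end{enumerate}
\end{thm}

We apply (L2) to finitely many fields only, and we shrink representatives without notice.

\begin{rem}\label{overQ}
Lipschitz stratifications are defined by finitely many inequalities involving distances and the projections $P_p$. For filtrations given by formulas of a fixed shape, this is a first order condition on the coefficients. So, by the Tarski--Seidenberg principle, a compact semialgebraic set defined over $\R_{alg}$ has a Lipschitz stratification defined over $\R_{alg}$.
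\end{rem}

\begin{rem}\label{flow}
An integral curve of a locally Lipschitz field tangent to the strata stays in one stratum, or stays outside $X$. Indeed, by uniqueness of solutions, the set of times spent in a given stratum is open, and so is the set of times spent outside $X$.
\end{rem}

\begin{lem}\label{Q}
For each $j$ there is a bounded field of endomorphisms $Q_j(p)$, defined at the points $p\notin X^{j-1}$ of the ambient space and $\C$-linear in the complex case, such that
$$|Q_j(p)-Q_j(q)|\le C|p-q|/d_{j-1}(p),$$
$Q_j(p)=P_p$ on $X^j\setminus X^{j-1}$, and the image of $Q_j(p)$ is tangent to the stratum of $p$ for every $p\in X\setminus X^{j-1}$.
\end{lem}

\begin{proof}
Let $w$ be a vector of the standard basis. By (L1) the field $d_{j-1}(p)P_pw$ is Lipschitz on $X^j$. Extend it to $X$ by (L2), and then to the ambient space as a bounded Lipschitz map. These fields are the columns of a Lipschitz matrix $\Pi$ that vanishes on $X^{j-1}$. Write $d=d_{j-1}$. Then $Q_j=\Pi/d$ is bounded, and
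$$d(p)\big(Q_j(p)-Q_j(q)\big)=\Pi(p)-\Pi(q)+\big(d(q)-d(p)\big)Q_j(q).\qedhere$$
\end{proof}

We need two more classical results.

\emph{Gabrielov's theorem} \cite[Theorem 3.14]{BM}. The number of connected components of the intersection of a fixed bounded subanalytic subset of $\R^N$ with a variable affine subspace is bounded.

\emph{Whitney's extension theorem} \cite[Ch.~VI, \S2]{St}. Let $E\subset\R^N$ be closed. Let $f$ be a function and $\beta$ a field of covectors on $E$, both bounded by $L$, such that
$$|f(y')-f(y)-\beta_y(y'-y)|\le L|y-y'|^2,\qquad |\beta_y-\beta_{y'}|\le L|y-y'|.$$
Then there is $F$ with $\|F\|_{1,1}\le CL$ such that $F=f$ and $dF=\beta$ on $E$. Outside $E$ it is $C^\infty$, and $|D^jF|\le C_jL\min(1,\dist(\cdot,E))^{2-j}$ for $j\ge2$. The constants do not depend on $E$.

\section{A decomposition result}\label{sec:dec}

Let $U\subset\C^n$ be an open ball, and let $\omega$ belong to a $C^1$-compact family of K\"ahler forms on $\overline U$. Let $Z=Z_n\supset\cdots\supset Z_{-1}=\emptyset$ be closed subsets of $U$ such that $S_k=Z_k\setminus Z_{k-1}$ is empty or a complex submanifold of pure dimension $k$. Put
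$$\delta_k(x)=\dist\big(x,\,Z_{k-1}\cup(\C^n\setminus U)\big).$$
Given an integer $A\geq 1$, we call this filtration \emph{$A$-admissible} if for each $k$:
\begin{enumerate}
\item[(a)] there are endomorphisms $Q_k(x)$ of $\C^n$, $x\in U\setminus Z_{k-1}$, with $|Q_k|\le A$ and $|Q_k(x)-Q_k(x')|\le A|x-x'|/\delta_k(x)$,
\item[(b)] for $x\in S_j$, $j\ge k$, the image of $Q_k(x)$ lies in $T_xS_j$, and for $x\in S_k$ the map $Q_k(x)$ is a projection onto $T_xS_k$,
\item[(c)] the intersection of $S_k$ with any affine subspace has at most $A$ isolated points.
\end{enumerate}
In this section $a\lesssim b$ means $a\le Cb$, where $C$ depends only on $A$, $U$ and the family of forms. We first treat a single stratum.

\begin{prop}\label{one}
Consider an $A$-admissible filtration, and write $S=S_k$, $\delta=\delta_k$. Let $e$ be a vector field on $\C^n$ that vanishes on $\{\delta=0\}$, with $\Lip(e)\le1$. Then there is a function $H$ with $\Lip(dH)\lesssim1$ such that $H$ and $dH$ vanish on $\{\delta=0\}$ and $e(y)-X_H(y)\in T_yS$ for all $y\in S$.
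\end{prop}

\begin{proof}
For $y\in S$ let $T_y=T_yS$, and let $P_y$ be the orthogonal projection onto $T_y$. As $T_y$ is complex, $\C^n$ is the direct sum of $T_y$ and its $\omega$-orthogonal $T_y^\omega$. Let $R_y$ be the projection onto $T_y^\omega$ along $T_y$. It is a $C^1$ function of the pair $(y,T_y)$, which ranges in the product of $\overline U$ and a complex Grassmannian. A unit vector of $T_y$ is at distance at most $|Q_k(y)-Q_k(y')|$ from $T_{y'}$. Hence
\begin{equation}\label{PR}
|R_y|\lesssim1,\qquad |P_y-P_{y'}|+|R_y-R_{y'}|\lesssim|y-y'|/\delta(y).
\end{equation}
Let $\alpha=\iota_e\omega$. The required tangency means that the \emph{error}
$$\beta_y=(\alpha-dH)_y\circ R_y$$
vanishes for all $y\in S$.

\smallskip
\emph{Step 1: sheets.} By \eqref{PR} we can fix $\e\in(0,1/20)$, depending only on $A$ and $n$, such that $|P_y-P_{y'}|\le1/100$ whenever $y,y'\in S$ and $|y-y'|\le10\e\delta(y)$.

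In the ball of radius $10\e\delta(y)$ about $y$ the set $S$ is closed. The map $y'\mapsto P_y(y'-y)$ is a local diffeomorphism from this part of $S$ to $T_y$. The differentials of its local inverses differ from the inclusion $T_y\to\C^n$ by at most $1/50$. So the radii of the disc $D_y=\{u\in T_y:|u|\le5\e\delta(y)\}$ lift to $S$, starting at $y$. The lifts form a section $\gamma_y:D_y\to S$. We call $\Gamma_y=\gamma_y(D_y)$ the \emph{sheet} of $y$. By \eqref{PR} we have $\Lip(D\gamma_y)\lesssim1/\delta(y)$, and therefore
\begin{equation}\label{curv}
\dist(z'-z,T_z)\lesssim|z-z'|^2/\delta(y)\qquad\text{for } z,z'\in\Gamma_y.
\end{equation}

\smallskip
\emph{Step 2: scales.} An \emph{$m$-stack} is a set of $m$ distinct points of $S$ contained in $y_0+T_{y_0}^\perp$, where $y_0$ is one of these points. For $x\in\C^n$ and $m\ge1$ put
$$\sigma_m(x)=\min\big(\e\delta(x),\ \inf\{r:\ \overline B(x,r)\text{ contains an $m$-stack}\}\big).$$
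These functions are $1$-Lipschitz, $\sigma_m\le\sigma_{m+1}$, and $\sigma_1=0$ on $S$. If a stack lies in $B(x,\e\delta(x))$, then by the choice of $\e$ its points are transverse, hence isolated, points of $S\cap(y_0+T_{y_0}^\perp)$. So (c) gives $\sigma_{A+1}=\e\delta$.

We claim that for $y,y'\in S$
\begin{equation}\label{claim}
|y-y'|\le\tfrac1{10}\sigma_{m+1}(y)\quad\Longrightarrow\quad\dist(y,\Gamma_{y'})\le\sigma_m(y).
\end{equation}
Write $\sigma=\sigma_{m+1}(y)$. If $\sigma_m(y)\ge\sigma/10$ the claim holds because $y'\in\Gamma_{y'}$. Otherwise take $r$ with $\sigma_m(y)<r<\sigma/10$. The ball $\overline B(y,r)$ contains an $m$-stack, with base point $y_0$, and $|y_0-y'|\le\sigma/5$. Note that $\sigma\le2\e\delta(y')$. Consider the map
$$g:D_{y'}\to T_{y'},\qquad g(u)=P_{y'}P_{y_0}\big(\gamma_{y'}(u)-y_0\big).$$
It satisfies $|g(0)|\le\sigma/5$ and $|Dg-\mathrm{Id}|\le1/10$, so it has a zero $u$ with $|u|\le\sigma/4$. Since $P_{y'}$ is injective on $T_{y_0}$, the point $z=\gamma_{y'}(u)$ lies in $y_0+T_{y_0}^\perp$. Moreover $|z-y|<\sigma/2$. As $\overline B(y,\sigma/2)$ contains no $(m+1)$-stack, $z$ is already a point of our stack. Thus $\dist(y,\Gamma_{y'})\le r$, and \eqref{claim} follows by letting $r$ decrease to $\sigma_m(y)$.

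\smallskip
\emph{Step 3: correction.} For $m=A+1,A,\ldots,1$ we construct a function $H$ with $\Lip(dH)\lesssim1$, vanishing with $dH$ on $\{\delta=0\}$, whose error satisfies $|\beta|\lesssim\sigma_m$ on $S$. The case $m=1$ is the proposition. For $m=A+1$ we take $H=0$.

Suppose that $H$ is given with $|\beta|\lesssim\sigma_{m+1}$, and write $\sigma$ for the function $\sigma_{m+1}$. The form $\alpha-dH$ has Lipschitz constant $\lesssim1$, and $|\alpha-dH|\lesssim\delta$. With \eqref{PR} this gives
\begin{equation}\label{beta}
|\beta_y-\beta_{y'}|\lesssim|y-y'|\qquad\text{for all } y,y'\in S.
\end{equation}
Since $\sigma$ is $1$-Lipschitz, the open set $\{\sigma>0\}$ has a covering of bounded multiplicity by balls $B_i=B(x_i,r_i)$ with $r_i=\sigma(x_i)/100$. There is a subordinate partition of unity $(\chi_i)$ with $|D^j\chi_i|\lesssim r_i^{-j}$ for $j\le2$, see \cite[Theorem 1.4.10]{Ho}.

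If $B_i\cap S=\emptyset$, set $H_i=0$. Otherwise choose $y_i\in B_i\cap S$ and let $\Gamma_i=\Gamma_{y_i}$. For $z\in\Gamma_i$ the covector $\beta_z$ vanishes on $T_z$, and $|\beta_z|\lesssim\delta(y_i)$. So \eqref{curv} yields $|\beta_z(z'-z)|\lesssim|z-z'|^2$ for $z,z'\in\Gamma_i$. By \eqref{beta} and Whitney's theorem there is $H_i$ such that
$$\Lip(dH_i)\lesssim1,\qquad H_i=0\ \text{ and }\ dH_i=\beta\ \text{ on }\Gamma_i.$$
Because $|\beta_{y_i}|\lesssim r_i$, we have $|dH_i|\lesssim r_i$ and $|H_i|\lesssim r_i^2$ on $B_i$. Hence $G=\sum\chi_iH_i$ satisfies $|G|\lesssim\sigma^2$ and $|dG|\lesssim\sigma$, and the local Lipschitz constant of $dG$ is $\lesssim1$. It follows that $G$, extended by zero, is $C^{1,1}$ on $\C^n$ with $\Lip(dG)\lesssim1$. It vanishes with $dG$ on $\{\sigma=0\}\supset\{\delta=0\}$.

Let $y\in S\cap B_i$, and let $z$ be a point of $\Gamma_i$ nearest to $y$. We have $|y-y_i|\le2r_i\le\sigma(y)/10$. So $|y-z|\le\min(\sigma_m(y),2r_i)$ by \eqref{claim}. Using \eqref{beta} and $|\beta_z|\lesssim r_i$ we get
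$$|dH_i(y)-\beta_y|\lesssim\sigma_m(y),\qquad |H_i(y)|\lesssim r_i\,\sigma_m(y).$$
Therefore, at a point $y\in S$ with $\sigma(y)>0$,
$$|dG(y)-\beta_y|\le\sum_i\chi_i(y)\,|dH_i(y)-\beta_y|+\sum_i|H_i(y)|\,|d\chi_i(y)|\lesssim\sigma_m(y).$$
If $\sigma(y)=0$, then $dG(y)=\beta_y=0$. Since $R_y^2=R_y$, the error of $H+G$ equals $(\beta_y-dG(y))\circ R_y$. It is thus $\lesssim\sigma_m(y)$, which completes the induction.
\end{proof}

\begin{prop}\label{local}
Consider an $A$-admissible filtration, and a Lipschitz vector field $e$ on $\C^n$ that vanishes outside $U$. Then there is $H$ vanishing outside $U$, with $\|H\|_{1,1}\lesssim\Lip(e)$, such that $e-X_H$ is tangent to all the strata $S_k$.
\end{prop}

\begin{proof}
We may assume that $\Lip(e)=1$. Starting from $e_0=e$, we construct fields $e_k$ that vanish on $\{\delta_k=0\}$ and satisfy $\Lip(e_k)\lesssim1$.

Given $e_k$, Proposition \ref{one} provides $H_k$ such that $e'=e_k-X_{H_k}$ is tangent to $S_k$. We have $\Lip(e')\lesssim1$ and $|e'|\lesssim\delta_k$. Let $\eta_k=Q_ke'$, extended by zero on $\{\delta_k=0\}$. Then $|\eta_k|\lesssim\delta_k$, and for $x,x'$ in $\{\delta_k>0\}$ condition (a) gives
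$$|\eta_k(x)-\eta_k(x')|\le|Q_k(x)-Q_k(x')|\,|e'(x)|+A\,|e'(x)-e'(x')|\lesssim|x-x'|.$$
So $\Lip(\eta_k)\lesssim1$. By (b), $\eta_k$ is tangent to all the strata and equals $e'$ on $S_k$. Thus $e_{k+1}=e'-\eta_k$ vanishes on $\{\delta_{k+1}=0\}$.

The last field $e_{n+1}$ vanishes on $Z$. For $H=\sum H_k$, the field $e-X_H=\sum\eta_k+e_{n+1}$ is tangent to all the strata.
\end{proof}

\section{Uniformity along analytic paths}\label{sec:unif}

By an \emph{analytic path of algebraic sets} we mean a family
$$V_s=\{x\in\P^n: F_1(s,x)=\cdots=F_l(s,x)=0\},\qquad s\in[0,1],$$
where the $F_i$ are homogeneous polynomials in $x$ whose complex coefficients are real analytic functions of $s$. No equisingularity is assumed.

\begin{thm}\label{dec}
Assume one of the following:
\begin{enumerate}
\item[(i)] $M$ is a compact complex manifold and $V_s=V$ is a fixed analytic subset,
\item[(ii)] $M=\P^n$ and $V_s$ is an analytic path of algebraic sets.
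\end{enumerate}
Let $\omega_s$ be a smooth path of K\"ahler forms on $M$. Then there is a constant $C$ such that the following holds for all but finitely many $s\in[0,1]$. For every Lipschitz vector field $e$ on $M$ there is $H$ with $\|H\|_{1,1}\le C\|e\|$ such that $e-X_H$ is tangent to $V_s$. Here $X_H$ is taken with respect to $\omega_s$.
\end{thm}

\begin{proof}
The conclusion is linear in $e$. Using a partition of unity, we may assume that $e$ vanishes outside one ball $U$ of a fixed finite covering of $M$ by balls in holomorphic charts. By Proposition \ref{local} it is then enough to find an $A$-admissible filtration of $V_s\cap U$ with $A$ independent of $s$. We are free to add an isolated point to $V_s\cap U$.

In case (i) we take balls small enough for Theorem \ref{strat} to apply. Then $\delta_k\le d_{k-1}$, so Lemma \ref{Q} gives (a) and (b). Condition (c) is Gabrielov's theorem.

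In case (ii) we work in a standard affine chart $\C^n$, and $U$ will be any ball containing the closed unit polydisc. By compactness it suffices to treat $s=s_0+t$, where $s_0$ is fixed and $t\ne0$ is small. We regard $t$ as a complex variable, and denote the affine equations by $f_i(t,x)$ and their zero set by $Y_t$. We may assume that the $f_i$ are not all identically zero. After a translation in $x$ we then have $0\notin Y_t$ for small $t\neq0$. Let $U=\{|x|<R\}$.

We rescale the fibres so that they all become slices of one germ. If $d$ bounds the degrees, the functions $t^{2d}f_i(t,y/t^2)$ are holomorphic near the origin of $\C^n\times\C$. Let $X$ be the union of their zero set and the axis $\{y=0\}$. For $t\ne0$ the slice of $X$ over $t$ is $t^2(Y_t\cup\{0\})$. Take a Lipschitz stratification of $X$ near the origin, with $X^0\subset\{0\}$, and let $Q_j$ be as in Lemma \ref{Q}.

Near $(0,t)$, $t\ne0$, the set $X$ coincides with the axis. Hence $\zeta=Q_1\partial_t$ equals $\partial_t$ at these points. As $d_0(y,t)\ge|t|$, Lemma \ref{Q} shows that $\zeta=\partial_t+O(|t|)$ on the horn
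$$\Omega=\{(y,t):|y|<(2R+10)|t|^2\}.$$
For small $t$ the field $\theta=\zeta/dt(\zeta)$ is therefore defined on $\Omega$ and tangent to the strata. It satisfies $dt(\theta)=1$ and $|\theta|\le2$, and its Lipschitz constant near a point over $t$ is $O(1/|t|)$. In particular $t$ is a submersion on every stratum in $\Omega$. So the sets
$$Z_k=\{x\in U:(t^2x,t)\in X^{k+1}\}$$
form a filtration of $(Y_t\cup\{0\})\cap U$ with complex strata of the right dimensions.

Let $x\in U$ and $p=(t^2x,t)$. We claim that
\begin{equation}\label{dist}
|t|^2\delta_k(x)\le(R+3)\,d_k(p).
\end{equation}
This is clear if $d_k(p)\ge|t|^2$. Otherwise let $p'=(y',t')\in X^k$ be at distance $d_k(p)$ from $p$. Follow the field $(t-t')\theta$ from $p'$ for time one. The trajectory has length at most $2d_k(p)$, so it remains in $\Omega$, and it remains in $X^k$ by Remark \ref{flow}. It ends over $t$, at distance at most $3d_k(p)$ from $p$. Its end point is $(t^2x'',t)$ with $x''\in Z_{k-1}$ or $x''\notin U$, which proves \eqref{dist}.

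For $w\in\C^n$ put $w'=Q_{k+1}(p)(w,0)$, and define
$$\widetilde Q_k(x)w=w'-dt(w')\,\theta(p)\ \in\ \C^n\times\{0\}.$$
These endomorphisms satisfy (b) and are bounded independently of $t$. By Lemma \ref{Q} and \eqref{dist},
$$|\widetilde Q_k(x)-\widetilde Q_k(x')|\le C_1|t|^2|x-x'|\Big(\frac1{d_k(p)}+\frac1{|t|}\Big)\le C_2\frac{|x-x'|}{\delta_k(x)},$$
with $C_1,C_2$ independent of $t$. This is (a). Gabrielov's theorem, applied to the strata of $X$, gives (c) with a bound independent of $t$.
\end{proof}

\section{Integration of the vector fields}\label{sec:int}

We say that a time-dependent vector field $\xi_s$ on $M$ \emph{trivializes} a family $V_s$ if its flow at time $s$ maps $V_0$ onto $V_s$ for every $s\in[0,1]$.

\begin{prop}\label{int}
Let $M$, $V_s$ and $\omega_s$ be as in Theorem \ref{dec}. Suppose that $V_s$ is trivialized by a field $\xi_s(x)$ that is Lipschitz in $(s,x)$, and let $u_s(x)$ be a smooth vector field. Then there is a measurable family $H_s$, bounded in $C^{1,1}$, such that $v_s=u_s+X_{H_s}$ trivializes $V_s$. The flow of $v_s$ is bi-Lipschitz and restricts to $C^\infty$ diffeomorphisms $M\setminus V_0\to M\setminus V_s$.
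\end{prop}

\begin{proof}
We may assume that $V_0\ne\emptyset$. The hypothesis implies that $s\mapsto V_s$ is Lipschitz for the Hausdorff distance. For all but finitely many $s$, Theorem \ref{dec} applied to $e=\xi_s-u_s$ gives $H$, bounded in $C^{1,1}$ independently of $s$, such that
\begin{equation}\label{tan}
\xi_s-u_s-X_H\ \text{ is tangent to }V_s.
\end{equation}
This condition involves only the $1$-jet of $H$ along $V_s$. Extend $H$ to $\R^K$ by means of a tubular neighborhood, and replace it by the Whitney extension of its $1$-jet on $V_s$. Then, with constants independent of $s$,
\begin{equation}\label{smooth}
|D^jH|\le C_j\min(1,\dist(\cdot,V_s))^{2-j}\ \text{ outside }V_s,\qquad j\ge2.
\end{equation}

These functions lie in a closed ball $\mathcal H$ of $C^{1,1}(\R^K)$, which is compact and metrizable for local $C^1$ convergence. By the Arzel\`a--Ascoli theorem, \eqref{smooth} defines a closed subset of $[0,1]\times\mathcal H$. Next consider the compact set of quadruples $(s,H,x,y)$ with $x\in M$, $y\in V_s$ and $|x-y|=\dist(x,V_s)$. The pairs $(s,H)$ that violate \eqref{tan} are the projections of an open subset of it, so they form a $\sigma$-compact set. Hence \eqref{tan} and \eqref{smooth} together define a Borel set. By the Jankov--von Neumann theorem \cite[18.1]{Ke} it contains the graph of a Lebesgue measurable map $s\mapsto H_s$, defined for all but finitely many $s$.

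The fields $v_s$ are measurable in $s$, bounded, and $L$-Lipschitz for some $L$. So they have a flow $\varphi_s$, which is $e^{Ls}$-bi-Lipschitz. We check that it preserves the family by Bony's argument \cite{Bo}.

Fix $x\in M$. Put $x(s)=\varphi_s(x)$ and $f(s)=\dist(x(s),V_s)$. The function $f$ is Lipschitz. Consider a time $s\in(0,1)$ at which $f(s)>0$, $f'(s)$ exists, $x'(s)=v_s(x(s))$, and \eqref{tan} holds. Let $y\in V_s$ be a point nearest to $x(s)$, and let $y(\cdot)$ be the trajectory of $\xi$ with $y(s)=y$. The function $|x(\cdot)-y(\cdot)|$ is at least $f$, with equality at $s$. So the two have the same derivative at $s$. With $\nu=(x(s)-y)/f(s)$ we obtain from \eqref{tan}
$$f'(s)=\langle\nu,\,v_s(x(s))-\xi_s(y)\rangle=\langle\nu,\,v_s(x(s))-v_s(y)\rangle.$$
Thus $|f'|\le Lf$ almost everywhere, and $e^{-Ls}f(0)\le f(s)\le e^{Ls}f(0)$. In particular $\varphi_s(V_0)=V_s$.

The trajectories issued from a compact subset of $M\setminus V_0$ remain at a positive distance from $V_s$. There all the derivatives of $v_s$ in $x$ are bounded uniformly in $s$, by \eqref{smooth}. So $\varphi_s$ is smooth on $M\setminus V_0$. The same argument applies to its inverse.
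\end{proof}

\section{Main theorem}

\begin{thm}\label{main2}
Let $V_s\subset\P^n$ be an analytic path of algebraic sets that is trivialized by a vector field Lipschitz in $(s,x)$. Then there is a Lipschitz Hamiltonian isotopy $\varphi_s$ such that for every $s$:
\begin{enumerate}
\item[(i)] $\varphi_s(V_0)=V_s$,
\item[(ii)] $\varphi_s$ is $e^{Ls}$-bi-Lipschitz, with $L$ independent of $s$,
\item[(iii)] $\varphi_s:\P^n\setminus V_0\to\P^n\setminus V_s$ is a $C^\infty$ symplectic diffeomorphism.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorems \ref{main2} and \ref{moser}]
For Theorem \ref{main2}, apply Proposition \ref{int} with $u_s=0$ and $\omega_s$ equal to the Fubini--Study form. For Theorem \ref{moser}, write $\omega_1-\omega_0=d\lambda$ and $\omega_s=\omega_0+s\,d\lambda$. Define $u_s$ by $\iota_{u_s}\omega_s=-\lambda$, and apply Proposition \ref{int} with $\xi_s=0$.

In both cases $s\mapsto\varphi_s^*\omega_s$ is absolutely continuous at each point outside $V_0$, and
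$$\frac d{ds}\varphi_s^*\omega_s=\varphi_s^*\big(\dot\omega_s+d\iota_{u_s}\omega_s+ddH_s\big)=0$$
for almost every $s$. Hence $\varphi_s^*\omega_s=\omega_0$ there.
\end{proof}

Let $\mathcal P$ be the space of $l$-tuples of forms of degree $d$, where $l=\binom{n+d}{d}$, regarded as a real vector space. Denote by $V(c)\subset\P^n$ the zero set of $c\in\mathcal P$. Every set given by equations of degree at most $d$ is of this form. The next lemma is the usual generic Lipschitz triviality, stated so as to keep track of vector fields and of the field of definition.

\begin{lem}\label{cells}
The space $\mathcal P$ is a finite union of sets $\phi(T)$, where $T\subset\R^r$ is open and connected, $\phi:T\to\mathcal P$ is real analytic, and:
\begin{enumerate}
\item[(i)] $T$ and $\phi$ are semialgebraic and defined over $\R_{alg}$,
\item[(ii)] for every real analytic arc $\tau:[0,1]\to T$, the family $V(\phi(\tau(s)))$ is trivialized by a vector field Lipschitz in $(s,x)$.
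\end{enumerate}
\end{lem}

\begin{proof}
We prove this for every semialgebraic $Y\subset\mathcal P$ defined over $\R_{alg}$, by induction on $\dim Y$. The case of a finite set is trivial. By \cite[Proposition 2.9.10]{BCR} we may assume that $Y=\phi(I)$, where $I=(0,1)^r$ and $\phi$ is a Nash diffeomorphism defined over $\R_{alg}$. Let $X\subset\R^K\times\R^r$ be the closure of
$$\{(x,\tau)\in\P^n\times I: x\in V(\phi(\tau))\}.$$
Taking the closure adds no point over $I$. Choose a Lipschitz stratification of $X$ defined over $\R_{alg}$, see Remark \ref{overQ}. Let $\Sigma\subset I$ be the closure in $I$ of the set of critical values of the projection restricted to the strata. By the semialgebraic Sard theorem $\dim\Sigma<r$, so the induction hypothesis applies to $\phi(\Sigma)$.

Let $T$ be one of the finitely many components of $I\setminus\Sigma$. We lift the coordinate fields of $T$ to locally Lipschitz fields on $\R^K\times T$ tangent to the strata. If $p\in X^j\setminus X^{j-1}$ lies over $T$, choose vectors $w_1,\ldots,w_r$ tangent to this stratum at $p$ that project to a basis of $\R^r$. Near $p$ the fields $Q_jw_i$ of Lemma \ref{Q} are Lipschitz, are tangent to the strata, and project to a basis. So suitable combinations of them, with Lipschitz coefficients, are local lifts. Outside $X$ we take constant lifts.

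We glue the local lifts by a partition of unity. Then we project their first components orthogonally onto $T\P^n$, which does not change them on $X$. This gives locally Lipschitz fields $\xi^i(x,\tau)+\partial_{\tau_i}$ on $\P^n\times T$. By Remark \ref{flow}, the field $\sum_i\tau_i'(s)\,\xi^i(x,\tau(s))$ satisfies (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each pair $(T,\phi)$ of Lemma \ref{cells} choose $q\in T\cap\Q^r$ and let $W=V(\phi(q))$. By (i) of that lemma the coordinates of $\phi(q)$ are algebraic. Now let $V=V(\phi(\tau))$ with $\tau\in T$. Join $\tau$ to $q$ by a polygonal path in $T$. Theorem \ref{main2} applies to each of its segments, and we take for $h$ the composition of the resulting homeomorphisms.
\end{proof}

The set defined over $\overline\Q$ can also be chosen close to the given one.

\begin{cor}
For every algebraic set $V\subset\P^n$ and every $\e>0$ there is a $(1+\e)$-bi-Lipschitz homeomorphism $h$, satisfying (ii) and (iii) of Theorem \ref{main}, such that $h(V)$ is defined over $\overline\Q$.
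\end{cor}

\begin{proof}
Write $V=V(\phi(\tau_0))$ with $\tau_0\in T$, and consider
$$\tau(s)=\tau_0+\sum_{k\ge1}a_k\,s\prod_{1\le j<k}\Big(s-\frac1j\Big),\qquad a_k\in\R^r,\quad|a_k|\le\frac{\rho}{k!}.$$
This map is entire, and it sends $[0,1]$ into $T$ if $\rho>0$ is small. The value $\tau(1/k)$ depends only on $a_1,\ldots,a_k$, and $a_k$ occurs in it with a nonzero coefficient. So we can choose the $a_k$ successively in such a way that $\tau(1/k)\in\Q^r$ for all $k$. Apply Theorem \ref{main2} to $V(\phi(\tau(s)))$, and take $h=\varphi_{1/k}$ with $e^{L/k}\le1+\e$.
\end{proof}

\begin{rem}\label{sharp}
Theorem \ref{main} is false for $C^1$ maps, already when $n=d=2$. Let two lines of $\P^2$ meet at an angle $\vartheta$, and let $L,L'$ be their tangent spaces at the common point. The $\omega$-orthogonal projection $L\to L'$ multiplies $\omega$ by $\cos^2\vartheta$. This number is invariant under linear symplectic maps, and hence under $C^1$ symplectic diffeomorphisms.

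The theorem is also false for real algebraic subsets, since the circles of $\P^1$ bound discs of varying area. The complex structure enters the proof in \eqref{PR}, through the fact that the tangent spaces of the strata are uniformly symplectic.
\end{rem}

\end{document}
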